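\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\preg}{\pi_1^{\rm reg}}
\newcommand{\ploc}{\pi_1^{\rm loc}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Optimal rank bounds for local fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the regional fundamental group of an $n$-dimensional klt singularity is generated by $2n-1$ elements, and by $2n-2$ elements when there is no boundary. In the second case, its Jordan property holds with rank $n-1$. These three bounds are optimal for every $n\geq 2$. The geometric input is a purity theorem for abelian groups of rank $n$. We give applications to local class groups and to Fano varieties.
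\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

All varieties in this paper are complex and quasi-projective. A \emph{singularity} is the germ at a closed point of a normal variety of dimension $n\geq 2$. The \emph{rank} $d(G)$ of a finite group $G$ is the least size of a generating set.

Kawamata log terminal (klt) singularities include the quotient singularities, and the two classes have similar topology. Xu~\cite{Xu14} proved that the \'etale local fundamental group of a klt singularity is finite. Braun~\cite{Bra} proved the finiteness of the regional fundamental group $\preg(X,\Delta,x)$, which is the orbifold fundamental group of the smooth locus of a small neighborhood of $x$. Braun, Filipazzi, Moraga, and Svaldi~\cite{BFMS} then extended Jordan's theorem to these groups. They showed that $\preg(X,\Delta,x)$ has a normal abelian subgroup of rank at most $n$ and index at most a constant $c(n)$. They deduced that this group, and the torsion of the local class group, have rank at most a constant $b(n)$. Their argument uses the boundedness of Fano varieties and gives no value for either constant.

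For finite subgroups of ${\rm GL}_n(\cc)$, Kov\'acs and Robinson~\cite{KR} proved that the rank is at most $\lfloor 3n/2\rfloor$, and this is optimal. Our first result is the corresponding statement for klt singularities. It determines $b(n)$.

\begin{introthm}\label{thm:gen}
Let $x\in(X,\Delta)$ be an $n$-dimensional klt singularity.
\begin{enumerate}
\item Every subgroup of $\preg(X,\Delta,x)$ is generated by $2n-1$ elements.
\item Every subgroup of $\preg(X,x)$, and hence of $\ploc(X,x)$, is generated by $2n-2$ elements.
\end{enumerate}
For every $n\geq 2$, there are regional fundamental groups attaining each bound.
\end{introthm}

Our second result lowers the rank in the main theorem of~\cite{BFMS} for the groups that do not involve the boundary.

\begin{introthm}\label{thm:jordan}
For every $n\geq 2$ there is a constant $c'(n)$ with the following property. If $x\in (X,\Delta)$ is an $n$-dimensional klt singularity, then there is an exact sequence
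\[
1\longrightarrow A\longrightarrow \preg(X,x)\longrightarrow N\longrightarrow 1,
\]
where $A$ is abelian of rank at most $n-1$ and $|N|\leq c'(n)$. The same holds for $\ploc(X,x)$. For the regional group, $n-1$ cannot be replaced by a smaller number.
\end{introthm}

These theorems concern ranks only. We do not determine the optimal index $c(n)$, and our constant $c'(n)$ depends on the one in~\cite{BFMS}. See Question~\ref{q:index}.

\subsection*{Purity}
A \emph{reflection} is a nontrivial automorphism of finite order that fixes a prime divisor pointwise. A faithful action of $(\zz/p\zz)^n$ on a smooth $n$-dimensional germ always contains reflections, as one sees by diagonalizing it. The next theorem says what happens to these reflections under a birational contraction.

\begin{introthm}\label{thm:lc}
Let $(X,\Delta)$ be an $n$-dimensional log canonical pair, and let $A$ be a finite abelian group of rank $n$ acting faithfully on $X$. Assume that every prime divisor fixed pointwise by a reflection in $A$ has coefficient one in $\Delta$. Assume also that $A$ fixes a point over $x\in X$ on some equivariant resolution.

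Then there is a log resolution of $(X,\Delta)$ on which $n$ divisors of log discrepancy zero meet transversally at a point over $x$.
\end{introthm}

\begin{introcor}\label{cor:purity}
Let $A$ be a finite abelian group of rank $n$ acting faithfully on an $n$-dimensional singularity $x\in X$ of klt type. If $A$ fixes a point over $x$ on an equivariant resolution, then some reflection in $A$ fixes a divisor through $x$.
\end{introcor}

The corollary fails for log canonical singularities, see Example~\ref{ex:cusp}. To prove Theorem~\ref{thm:lc}, we observe that the fixed points of $A$ are zero-dimensional strata of a boundary, and that no compact one-dimensional stratum contains exactly one of them. We show that no step of the minimal model program can alter such a set of points. The model for this argument is the work of de Fernex, Koll\'ar, and Xu~\cite{dFKX} on collapsing dual complexes by the minimal model program.

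The closest earlier result is due to Koll\'ar and Zhuang~\cite{KZ}, who build on Haution~\cite{Hau} and J.~Xu~\cite{XuJ}. They show that an abelian $p$-group acting faithfully on an $n$-dimensional rational singularity has rank at most $n+\frac{n-1}{p-1}$. Their fixed point theorem is an essential ingredient here. Combined with the theorem of Guralnick and Lucchini on Sylow subgroups~\cite{Gur,Luc}, it already gives the bound $2n$ in both parts of Theorem~\ref{thm:gen}. Part (1) needs only a refinement on the group theory side, while part (2) and Theorem~\ref{thm:jordan} also need purity. Moraga~\cite{Mor20,Mor21} related abelian subgroups of large order to toric geometry and to the regularity of the singularity. Theorem~\ref{thm:lc} makes no assumption on the order of $A$.

\subsection*{Applications}
We write
\[
T(n)=\prod_{p\ {\rm prime}}p^{\lfloor n/(p-1)\rfloor}.
\]
The following is an explicit form of the application to class groups in~\cite{BFMS}.

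\begin{introcor}\label{cor:class}
Let $x\in(X,\Delta)$ be an $n$-dimensional klt singularity. Let $C$ be the torsion subgroup of the algebraic or of the analytic local class group. Then $C$ has a subgroup of rank at most $n-1$ whose index divides $T(n-1)$. In particular,
\[
\dim_{\mathbb{F}_p}C/pC\leq\left\lfloor \frac{p(n-1)}{p-1}\right\rfloor
\]
for every prime $p$. For all $n\geq 2$ and all $p$, equality occurs.
\end{introcor}

The same methods apply to projective varieties.

\begin{introthm}\label{thm:global}
\ 
\begin{enumerate}
\item Every finite group of birational automorphisms of a rationally connected variety of dimension $n$ is generated by $2n$ elements. This is optimal already for the Cremona group of rank $n$.
\item Let $X$ be a klt Fano variety of dimension $n\geq2$. Then $\pi_1(X^{\rm reg})$ is generated by $2n-1$ elements. The $p$-torsion subgroup of $\Cl(X)$ has rank at most $n-1+\lfloor n/(p-1)\rfloor$, and this last bound is optimal for odd $p$.
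\end{enumerate}
\end{introthm}

For abelian groups, part (1) is~\cite[Corollary~11]{KZ}.

\subsection*{Structure of the paper}
In \S\ref{sec:prelim}, we collect the results that we quote. In \S\ref{sec:groups}, we bound the rank of a finite group in terms of its elementary abelian sections. In \S\ref{sec:mmp}, we prove Theorem~\ref{thm:lc} and Corollary~\ref{cor:purity}. The upper bounds for fundamental groups are proved in \S\ref{sec:proof}, and the applications in \S\ref{sec:appl}. In \S\ref{sec:ex}, we show that the bounds are optimal and ask some questions.

\section{Preliminaries}\label{sec:prelim}

We follow~\cite{KM,Kol} for singularities of pairs, and~\cite[\S2]{BFMS} for the groups $\preg$ and $\ploc$. There are surjections
\[
\preg(X,\Delta,x)\to\preg(X,x)\to\ploc(X,x).
\]

\begin{definition}
A singularity $x\in X$ is of \emph{klt type} if $(X,\Delta)$ is klt near $x$ for some effective $\qq$-divisor $\Delta$. A finite group \emph{acts on} $x\in X$ if it acts on a representative of the germ and fixes $x$. It acts \emph{without reflections} if no nontrivial element fixes pointwise a prime divisor through $x$.
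\end{definition}

Singularities of klt type are rational~\cite[Theorem~5.22]{KM}.

\begin{lemma}\label{lem:covers}
Let $x\in(X,\Delta)$ be an $n$-dimensional klt singularity.
\begin{enumerate}
\item Every section $K/N$ of $\preg(X,\Delta,x)$ acts faithfully on an $n$-dimensional singularity of klt type.
\item Every section of $\preg(X,x)$ has such an action without reflections.
\end{enumerate}
Here, a section of $G$ is a quotient $K/N$ with $N\trianglelefteq K\leqslant G$.
\end{lemma}

\begin{proof}
Let $G$ be either group. It is finite by~\cite{Bra}. The corresponding cover extends to a Galois cover of normal germs $(\tilde X,\tilde x)\to(X,x)$ with group $G$, which is algebraic over an \'etale neighborhood of $x$. By the definition of $G$, the crepant pull-back $\tilde\Delta$ of $\Delta$ is effective. Hence $(\tilde X,\tilde\Delta)$ is a $G$-invariant klt pair~\cite[Proposition~5.20]{KM}.

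The group $K/N$ acts faithfully on $\tilde X/N$, which is of klt type by the same proposition. In case (2), the map $\tilde X\to X$ is \'etale in codimension one. So is the intermediate cover $\tilde X/N\to\tilde X/K$, and thus $K/N$ acts without reflections.
\end{proof}

\begin{theorem}[{\cite[Proposition~8 and \S5]{KZ}}]\label{thm:KZ}
Let $P$ be a finite abelian $p$-group.
\begin{enumerate}
\item Suppose that $P$ acts on a smooth projective $n$-fold $Y$ with $\chi(\oo_Y)=1$. Then a subgroup of index at most $p^{n/(p-1)}$ has a fixed point on $Y$.
\item Suppose that $P$ acts on an $n$-dimensional rational singularity $x\in X$. Then a subgroup of index at most $p^{(n-1)/(p-1)}$ has a fixed point over $x$ on every $P$-equivariant resolution.
\end{enumerate}
\end{theorem}

The following vanishing theorem is due to Ambro and Fujino. It holds for any union of log canonical centers, and we will use that freedom.

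\begin{theorem}[{\cite[Theorem~11.1]{Fuj}}]\label{thm:van}
Let $(V,B)$ be a log canonical pair, and let $\varphi\colon V\to Z$ be a projective morphism such that $-(K_V+B)$ is $\varphi$-ample. Let $\Gamma$ be a union of log canonical centers, with the reduced structure. Then $R^1\varphi_*\mathcal{I}_\Gamma=0$. In particular, $\varphi_*\oo_V\to\varphi_*\oo_\Gamma$ is surjective.
\end{theorem}

We also need two well-known facts about fixed points.

\begin{lemma}\label{lem:models}
Let a finite abelian group $A$ act on a variety $X$, and let $Y',Y$ be equivariant resolutions of $X$. If $A$ fixes a point of $Y'$ over $x$, then it fixes a point of $Y$ over $x$.
\end{lemma}

\begin{proof}
At the fixed point of $Y'$, choose regular parameters that are eigenvectors for $A$. The lexicographic valuation in these parameters is $A$-invariant, has residue field $\cc$, and is centered at $x$ on $X$. As $Y\to X$ is proper, this valuation has a center on $Y$. That center is an $A$-fixed closed point over $x$.
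\end{proof}

\begin{lemma}\label{lem:curve}
A faithful action of $\zz/p\zz$ on a smooth projective curve $C$ cannot have exactly one fixed point.
\end{lemma}

\begin{proof}
The curve $C$ is obtained from its quotient by adjoining a $p$-th root of a function $f$. The fixed points correspond to the points where the order of $f$ is not divisible by $p$. The orders of $f$ sum to zero, so there cannot be exactly one such point.
\end{proof}

\section{Generators of finite groups}\label{sec:groups}

For a finite group $G$ and a prime $p$, let $s_p(G)$ be the largest rank of an elementary abelian $p$-section of $G$. The theorem of Guralnick and Lucchini gives $d(G)\leq 1+\max_p s_p(G)$. We need to remove the extra generator when $p=2$. The argument is a standard use of crown-based powers, and it relies on the classification of finite simple groups through the results cited in the proof.

\begin{proposition}\label{prop:groups}
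Let $G$ be a finite group and let $m\geq2$ be an integer. Assume that $s_2(G)\leq m$, and that $s_p(G)\leq m-1$ for every odd prime $p$. Then $d(G)\leq m$.
\end{proposition}

\begin{proof}
Let $G$ be a counterexample of least order. The hypotheses pass to quotients, so every proper quotient of $G$ is generated by $m$ elements. By~\cite[Theorem~1.4]{DVL}, there is a group $L$ with a unique minimal normal subgroup $M$, which is non-abelian or complemented, such that
\[
G\simeq L_t=\{(l_1,\dots,l_t)\in L^t\mid l_1\equiv\dots\equiv l_t \bmod M\}
\]
for some $t\geq1$. We show that $L_t$ is generated by $m$ elements.

\medskip
\noindent\textbf{Case 1:} $M$ is an elementary abelian $p$-group.

Here $G=M^t\rtimes H$, where $H$ acts faithfully and irreducibly on $M$. If $H=1$, then $d(G)=s_p(G)\leq m$, so we may assume that $H\neq1$. If $p$ is odd, then $t\leq s_p(G)\leq m-1$. If $p=2$, then $|M|\geq4$, so $2t\leq s_2(G)\leq m$. In both cases $t\leq m-1$.

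Set $F=\End_H(M)$ and $r=\dim_FM$. Choose generators $h_1,\dots,h_m$ of $H$. Evaluation at these generators embeds the space of cocycles $Z^1(H,M)$ in $M^m$. By~\cite[Theorem~A]{AG}, we have $\dim_FH^1(H,M)<r$, so $\dim_FZ^1(H,M)\leq 2r-1$. Therefore
\[
\dim_F M^m/Z^1(H,M)\geq(m-2)r+1\geq m-1\geq t.
\]
Choose $v^1,\dots,v^t\in M^m$ that are linearly independent modulo $Z^1(H,M)$. Let $K\leqslant G$ be generated by the $m$ elements $((v^1_j,\dots,v^t_j),h_j)$.

The group $K$ surjects onto $H$, so $K\cap M^t$ is an $H$-submodule of $M^t$. If it is proper, then it is killed by a nonzero homomorphism $(\lambda_1,\dots,\lambda_t)\colon M^t\to M$ with $\lambda_i\in F$. The image of $K$ in $M\rtimes H$ is then a complement to $M$. This means that $\sum\lambda_iv^i\in Z^1(H,M)$, contrary to our choice. Hence $K=G$.

\medskip
\noindent\textbf{Case 2:} $M=S^u$, with $S$ a non-abelian simple group.

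If $t=1$, then $d(L)\leq\max\{2,d(L/M)\}\leq m$ by~\cite{LM}. Assume that $t\geq2$. Then $L$ is a proper quotient of $G$, so $d(L)\leq m$. The Sylow $2$-subgroups of $S$ are not cyclic, so
\[
m\geq s_2(G)\geq 2tu\geq4.
\]

Let $\Lambda$ be the group of automorphisms of $L$ that act trivially on $L/M$. Let $\rho$ be the probability that $m$ random elements generate $L$, given that they generate $L/M$. By~\cite[Theorem~2.7]{DVL}, the group $L_t$ is generated by $m$ elements as soon as $t\leq\rho|M|^m/|\Lambda|$. By~\cite{DL}, we have $\rho\geq1/2$.

Since $C_L(M)=1$, restriction embeds $\Lambda$ in $\Aut(M)$. Since $S$ is generated by two elements, $|\Aut(S)|\leq|S|^2$. Thus $|\Lambda|\leq|M|^2u!$. Finally,
\[
|M|^{m-2}\geq(60^{m-2})^u\geq m^u\geq(2tu)^u\geq2t\cdot u!,
\]
which gives the required inequality.
\end{proof}

\section{Fixed points and the minimal model program}\label{sec:mmp}

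In this section, we prove Theorem~\ref{thm:lc}. We begin with a criterion for a contraction to be an isomorphism near a zero-dimensional stratum.

\begin{lemma}\label{lem:iso}
Let $(V,B)$ be a log canonical pair of dimension $n\geq2$. Let $\varphi\colon V\to Z$ be a projective birational morphism to a normal variety, with $-(K_V+B)$ being $\varphi$-ample. Let $y\in V$ be a smooth point near which $B$ consists of $n$ smooth components of coefficient one meeting transversally. Let $C_1,\dots,C_n$ be the one-dimensional strata through $y$.

If $\varphi$ contracts none of the $C_i$, then $\varphi$ is an isomorphism over a neighborhood of $\varphi(y)$.
\end{lemma}

\begin{proof}
Set $\Gamma=C_1\cup\dots\cup C_n$. By Theorem~\ref{thm:van}, the map $\oo_Z\to\varphi_*\oo_\Gamma$ is surjective. The morphism $\Gamma\to Z$ is finite by assumption, so it is a closed immersion.

Near $y$, the curve $\Gamma$ is the union of the coordinate axes, so $T_y\Gamma=T_yV$. Hence the differential of $\varphi$ is injective at $y$, and $y$ is an isolated point of its fiber. The claim follows from Zariski's main theorem.
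\end{proof}

\begin{proposition}\label{prop:persist}
Let $(X,\Delta)$ be a log canonical pair of dimension $n\geq2$, and let $g\colon Y\to X$ be a projective log resolution. Set $B=g^{-1}_*\Delta+E$, where $E$ is the sum of the exceptional divisors. Let $\Sigma$ be a set of zero-dimensional strata of $\lfloor B\rfloor$ with the following property:
\begin{itemize}
\item[$(\ast)$] every one-dimensional stratum of $\lfloor B\rfloor$ that meets $\Sigma$ and is contracted by $g$ contains at least two points of $\Sigma$.
\end{itemize}
Then every component of $\lfloor B\rfloor$ that meets $\Sigma$ has log discrepancy zero with respect to $(X,\Delta)$.
\end{proposition}

\begin{proof}
Write
\[
K_Y+B=g^*(K_X+\Delta)+F.
\]
The divisor $F$ is effective and exceptional, and the coefficient in $F$ of a component of $\lfloor B\rfloor$ is its log discrepancy. We must show that the support of $F$ is disjoint from $\Sigma$.

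Run a $(K_Y+B)$-minimal model program over $X$ with scaling of an ample divisor:
\[
(Y,B)=(Y_0,B_0)\dashrightarrow(Y_1,B_1)\dashrightarrow\cdots.
\]
Each pair $(Y_k,B_k)$ is $\qq$-factorial and dlt. By~\cite[Theorem~3.4]{Bir}, the program terminates and contracts every component of $F$. It therefore suffices to prove the following claim.

\medskip
\noindent\textbf{Claim:} For every $k$, the map $Y\dashrightarrow Y_k$ restricts to an open immersion on a neighborhood of $\Sigma$.

\medskip
We argue by induction on $k$. Assume the claim for $k$, and identify $\Sigma$ with its image in $Y_k$. Let $\varphi\colon Y_k\to Z$ be the next extremal contraction over $X$. Fix $y\in\Sigma$, let $C\subset Y$ be a one-dimensional stratum through $y$, and let $C_k\subset Y_k$ be its birational transform. Then $C_k$ is a log canonical center of $(Y_k,B_k)$.

We show that $\varphi$ does not contract $C_k$. This is clear if $g$ does not contract $C$, because $\varphi$ is a morphism over $X$. Otherwise, $C_k$ is proper, and it contains two points of $\Sigma$ by $(\ast)$. By dlt adjunction~\cite[Theorems~4.16 and~4.19]{Kol}, the curve $C_k$ is smooth and
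\[
(K_{Y_k}+B_k)|_{C_k}\sim_\qq K_{C_k}+\Theta,\qquad\Theta\geq0.
\]
The pair $(Y_k,B_k)$ is log smooth near $\Sigma$, so each point of $\Sigma\cap C_k$ has coefficient one in $\Theta$. Hence
\[
(K_{Y_k}+B_k)\cdot C_k\geq-2+2=0.
\]
As $-(K_{Y_k}+B_k)$ is $\varphi$-ample, $C_k$ is not contracted.

By Lemma~\ref{lem:iso}, $\varphi$ is an isomorphism over a neighborhood of $\varphi(y)$, for every $y\in\Sigma$. If $\varphi$ is divisorial, this proves the claim for $k+1$. If $\varphi$ is small, then its flip is an isomorphism over the same open set, and the claim follows again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lc}]
If $n=1$, then $x$ is itself a divisor fixed by $A$, and there is nothing to prove. Assume that $n\geq2$. Passing to a subgroup, we may assume that $A\simeq(\zz/p\zz)^n$ for a prime $p$.

Let $g\colon Y\to X$ be an $A$-equivariant projective log resolution of $X$ and of the union of the $A$-translates of $\Delta$. Define $B$ as in Proposition~\ref{prop:persist}, and let $\Sigma=Y^A$. By Lemma~\ref{lem:models}, the set $\Sigma$ contains a point over $x$. It suffices to check that $\Sigma$ satisfies the hypotheses of Proposition~\ref{prop:persist}.

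Let $y\in\Sigma$. The representation of $A$ on $T_yY$ is faithful, so its weights form a basis of the character group. Let $a_1,\dots,a_n$ be the dual basis of $A$. The fixed locus of $a_i$ is smooth, and its component $D_i$ through $y$ is a divisor. The divisors $D_1,\dots,D_n$ are $A$-invariant and meet transversally at $y$.

If $D_i$ is not exceptional, then its image in $X$ is fixed pointwise by the reflection $a_i$, so it has coefficient one in $\Delta$. Thus every $D_i$ is a component of $\lfloor B\rfloor$. Since $B$ has simple normal crossings, no other component of $B$ passes through $y$. In particular, $y$ is a zero-dimensional stratum of $\lfloor B\rfloor$.

Now let $C$ be a one-dimensional stratum through $y$ that is contracted by $g$. For some $i$, it is the component through $y$ of $\bigcap_{j\neq i}D_j$. So $C$ is a smooth projective $A$-invariant curve. The elements $a_j$ with $j\neq i$ act trivially on $C$, while $a_i$ acts faithfully on $C$ and fixes $y$. By Lemma~\ref{lem:curve}, $a_i$ fixes a second point of $C$. That point is fixed by all of $A$, so it lies in $\Sigma$. This proves $(\ast)$.
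\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:purity}]
Suppose that $A$ acts on $x\in X$ without reflections. Replace $X$ with an invariant neighborhood of $x$ on which some pair $(X,\Delta)$ is klt and on which $A$ has no reflections. Theorem~\ref{thm:lc} then gives a divisor of log discrepancy zero, which is a contradiction.
\end{proof}

\section{Proof of the rank bounds}\label{sec:proof}

In this section, we prove the upper bounds in Theorems~\ref{thm:gen} and~\ref{thm:jordan}. Their optimality is shown in Examples~\ref{ex:fermat} and~\ref{ex:toric}.

\begin{proposition}\label{prop:abelian}
Let a finite abelian group $A$ act faithfully on an $n$-dimensional singularity $x\in X$ of klt type. Then $A$ has a subgroup $H$ of rank at most $n$ whose index divides $T(n-1)$. If $A$ acts without reflections, then $H$ can be chosen of rank at most $n-1$.
\end{proposition}

\begin{proof}
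Fix an $A$-equivariant resolution $Y\to X$. By Theorem~\ref{thm:KZ}(2), each Sylow subgroup $A_p$ has a subgroup $H_p$ that fixes a point of $Y$ over $x$ and whose index divides $p^{\lfloor(n-1)/(p-1)\rfloor}$. The group $H_p$ acts faithfully on the tangent space at that point, so $d(H_p)\leq n$. If $A$ acts without reflections, then $d(H_p)\leq n-1$ by Corollary~\ref{cor:purity}. Set $H=\prod_pH_p$. Its rank is the maximum of the ranks of the $H_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Let $G$ be a subgroup of $\preg(X,\Delta,x)$. By Lemma~\ref{lem:covers}(1), Proposition~\ref{prop:abelian} applies to every elementary abelian section of $G$. Hence
\[
s_p(G)\leq n+\left\lfloor\frac{n-1}{p-1}\right\rfloor.
\]
For $n\geq2$ we have $\lfloor(n-1)/2\rfloor\leq n-2$. Thus $s_2(G)\leq2n-1$, and $s_p(G)\leq2n-2$ for odd $p$. Proposition~\ref{prop:groups} with $m=2n-1$ proves (1).

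If $G$ is a subgroup of $\preg(X,x)$, then its sections act without reflections by Lemma~\ref{lem:covers}(2). So each of the bounds on $s_p(G)$ drops by one. Proposition~\ref{prop:groups} with $m=2n-2\geq2$ proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jordan}]
The group $G=\preg(X,x)$ is a quotient of $\preg(X,\Delta,x)$. By~\cite[Theorem~2]{BFMS}, it has a normal abelian subgroup $A_0$ of rank at most $n$ and index at most $c(n)$. By Lemma~\ref{lem:covers}(2) and Proposition~\ref{prop:abelian}, $A_0$ has a subgroup $H$ of rank at most $n-1$ whose index divides $T(n-1)$.

Let $A$ be the subgroup of $T(n-1)$-th powers in $A_0$. It is characteristic in $A_0$, hence normal in $G$. It is contained in $H$, so it has rank at most $n-1$. Its index in $G$ is at most $c'(n)=c(n)\,T(n-1)^n$. For $\ploc(X,x)$, we take the image of $A$.
\end{proof}

\section{Class groups and Fano varieties}\label{sec:appl}

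In this section, we prove the upper bounds in the two applications.

\begin{proof}[Proof of Corollary~\ref{cor:class}]
By~\cite[\S7]{BFMS}, the group $C$ embeds in the abelianization $A$ of $\preg(X,x)$. By Lemma~\ref{lem:covers}(2) and Proposition~\ref{prop:abelian}, $A$ has a subgroup $H$ of rank at most $n-1$ whose index divides $T(n-1)$. Then $C\cap H$ is the required subgroup of $C$. It follows that
\[
\dim_{\mathbb{F}_p}C/pC\leq n-1+\left\lfloor\frac{n-1}{p-1}\right\rfloor=\left\lfloor\frac{p(n-1)}{p-1}\right\rfloor .
\]
Equality holds in Example~\ref{ex:fermat}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Let $G$ be a finite group of birational automorphisms of a rationally connected $n$-fold $X$. An elementary abelian $p$-section $K/N$ of $G$ acts faithfully on a smooth projective model $Y$ of the field $\cc(X)^N$. This model is rationally connected, so $\chi(\oo_Y)=1$. By Theorem~\ref{thm:KZ}(1), a subgroup of $K/N$ of index at most $p^{n/(p-1)}$ fixes a point of $Y$, and hence has rank at most $n$. Therefore
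\[
s_p(G)\leq n+\lfloor n/(p-1)\rfloor .
\]
Proposition~\ref{prop:groups} with $m=2n$ gives $d(G)\leq2n$. The action of $(\zz/2\zz)^{2n}$ on $(\pp^1)^n$ shows that this is optimal.

Now let $X$ be a klt Fano variety and $G=\pi_1(X^{\rm reg})$. This group is finite by~\cite{Bra}. Let $\tilde X\to X$ be the corresponding quasi-\'etale cover. A section $K/N$ of $G$ acts faithfully and without reflections on $\tilde X/N$. This is a klt Fano variety, so its resolutions have $\chi(\oo)=1$. By Corollary~\ref{cor:purity}, an abelian subgroup of $K/N$ with a fixed point on a resolution has rank at most $n-1$. Arguing as above, we get
\[
s_p(G)\leq n-1+\lfloor n/(p-1)\rfloor.
\]
Proposition~\ref{prop:groups} with $m=2n-1$ gives $d(G)\leq2n-1$. The bound for $\Cl(X)$ follows because its torsion subgroup is ${\rm Hom}(G,\cc^*)$. Optimality for odd $p$ is Example~\ref{ex:fano}.
\end{proof}

\section{Examples and questions}\label{sec:ex}

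The first example shows that Theorem~\ref{thm:gen} and Corollary~\ref{cor:class} are optimal. Diagonal equations are also the source of the extremal examples in~\cite{KZ}.

\begin{example}\label{ex:fermat}
Fix $n\geq2$ and a prime $p$, and set $k=\lfloor(n-1)/(p-1)\rfloor$. Choose a $k\times(n+k)$ matrix $(a_{ij})$ all of whose $k\times k$ minors are nonzero, and let
\[
V=\Big\{\textstyle\sum_j a_{ij}x_j^p=0\ \text{ for }1\leq i\leq k\Big\}\subset\cc^{n+k}.
\]
This is the cone over a smooth complete intersection, which is Fano because $kp<n+k$. So $0\in V$ is a klt singularity of dimension $n$.

The group $\mu_p^{n+k}$ acts diagonally and faithfully on $V$. An element with $s$ nontrivial entries has a fixed locus of dimension $\max\{n-s,0\}$. Hence the subgroup $A$ of elements of determinant one acts without reflections. The quotient $X=V/A$ is klt at the image $x$ of the origin, and $\preg(X,x)$ surjects onto $A\simeq(\zz/p\zz)^{n+k-1}$.

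The eigensheaves of $V\to X$ define a homomorphism ${\rm Hom}(A,\cc^*)\to\Cl(\oo_{X,x})$. It is injective, also on the analytic germ, because a semi-invariant unit at the fixed point $0$ has trivial character. Since $n+k-1=\lfloor p(n-1)/(p-1)\rfloor$, equality holds in Corollary~\ref{cor:class}. For $p=2$, the group $\preg(X,x)$ needs $2n-2$ generators.

For $p=2$, the quotient of $V$ by the whole group $\mu_2^{2n-1}$ is the klt pair $(\cc^n,\frac12(H_1+\dots+H_{2n-1}))$, where the $H_j$ are hyperplanes through the origin. Its regional fundamental group surjects onto $\mu_2^{2n-1}$, so it needs $2n-1$ generators.
\end{example}

\begin{example}\label{ex:toric}
Let $A\subset\mu_p^n$ be the subgroup of diagonal matrices of determinant one. It contains no reflections, so $\preg(\cc^n/A,0)\simeq(\zz/p\zz)^{n-1}$. Every proper subgroup has index at least $p$. Letting $p$ grow, we see that the rank $n-1$ in Theorem~\ref{thm:jordan} is optimal.
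\end{example}

\begin{example}\label{ex:fano}
Let $n\geq2$, let $p$ be odd, and set $k=\lfloor n/(p-1)\rfloor$. Let $W\subset\pp^{n+k}$ be the smooth Fano $n$-fold defined by $k$ general diagonal equations of degree $p$. The group $\mathbb{F}_p^{n+k+1}$ acts diagonally on $W$, with kernel spanned by $(1,\dots,1)$. The reflections are the images of the vectors with a single nonzero entry.

Choose $c_0,\dots,c_{n+k}\in\mathbb{F}_p^*$ with sum zero. The hyperplane $\sum c_je_j=0$ contains $(1,\dots,1)$ and contains no vector with a single nonzero entry. Its image $A\subset\Aut(W)$ therefore has rank $n+k-1$ and no reflections. Thus $W/A$ is a klt Fano variety whose class group contains $(\zz/p\zz)^{n+k-1}$.
\end{example}

\begin{example}\label{ex:cusp}
Let $p\geq5$ be a prime, and consider the cusp
\[
X=\{xyz+x^p+y^p+z^p=0\}\subset\cc^3,
\]
which is log canonical at the origin. The diagonal matrices of determinant one in $\mu_p^3$ form a group $A\simeq(\zz/p\zz)^2$, which acts freely away from the origin. Blowing up the origin gives a triangle of $A$-invariant curves, with singularities of type $A_{p-4}$ at its vertices. Their minimal resolution gives a cycle of invariant curves, and $A$ fixes the nodes of this cycle. So Corollary~\ref{cor:purity} does not extend to log canonical singularities. The curves of the cycle have log discrepancy zero, as Theorem~\ref{thm:lc} predicts.
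\end{example}

We close with three questions that our methods do not answer.

\begin{question}\label{q:index}
The group $A_5\wr S_{n-1}$ acts on the anticanonical cone over $(\pp^1)^{n-1}$ and has no nontrivial abelian normal subgroup. Hence the optimal index in the Jordan property for klt pairs satisfies $c(n)\geq60^{n-1}(n-1)!$. Does equality hold?
\end{question}

\begin{question}
The singularities in Example~\ref{ex:toric} have large singular loci when $n\geq3$. What is the optimal rank in Theorem~\ref{thm:jordan} for $\ploc(X,x)$?
\end{question}

\begin{question}
Loginov~\cite{Log} asks whether an abelian group with invariant factors $d_1\mid\dots\mid d_s$ that acts faithfully on a rationally connected $n$-fold satisfies $\sum(1-1/d_i)\leq n$. Does the torsion of the local class group of an $n$-dimensional klt singularity satisfy $\sum(1-1/d_i)\leq n-1$? Corollary~\ref{cor:class} confirms this when the torsion is an elementary abelian $p$-group.
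\end{question}

\end{document}
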